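\documentclass[aps,pre,noshowpacs,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{{\cal E}}
\newcommand{\C}{{\cal C}}

\begin{document}

\title{Exact Bounds on the Collisionless Relaxation of Unbound Self-Gravitating Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically which states a collisionless self-gravitating cluster can reach. The invariants of the Vlasov dynamics assign to every bounded initial distribution a fully degenerate core. We prove that this core is unique in one, two and three dimensions, as was recently conjectured. The excess of the initial energy over the core energy then bounds the displacement of the mass shells at all times. The bound is explicit, requires no smallness condition, and is attained. For azimuthally symmetric water bags in two dimensions, we show that the isotropic core-halo distribution is never the exact final state. We replace it by a distribution that respects all the Casimir invariants, exists for every virial number, and is uniquely determined by the halo boundary.
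\end{abstract}

\maketitle

\section{Introduction}

When the forces between particles are long ranged, collisions become negligible as the number of particles grows. A large system then follows the Vlasov equation, and the state in which it settles retains a memory of how it was prepared. Predicting this state has been an open problem since the work of Lynden-Bell~\cite{LB}.

For two dimensional gravity, Teles, Levin, Pakter and Rizzato~\cite{TLPR} proposed that an oscillating water bag ends as a degenerate Fermi core inside a halo of constant phase-space density. Their distribution depends only on the particle energy, and it reproduces simulated position and velocity profiles very well. The approach has since been applied to many systems~\cite{review}, and angular momentum has been included for virialized 3d clusters~\cite{Benetti}. The form of the distribution is, however, postulated. No estimate of its error is available, and it is built for water-bag initial conditions.

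A degenerate core can be defined for any initial condition, by stacking the densest phase fluid on the lowest orbits~\cite{Gardner,WZS,Aly}. Since the potential must be self-consistent, this is a nonlinear problem which could have several solutions. Special families, which minimize the energy under one or two Casimir constraints, are known to be global minima~\cite{GR,DSS,DFS}. For general 3d states that decrease with energy, Lemou, M\'ehats and Rapha\"el proved \emph{local} minimality and nonlinear stability~\cite{LMR1,LMR2}. Lemou made the local stability estimates quantitative~\cite{Lemou}, and Iacobelli proved local uniqueness~\cite{Iacobelli}. Local results cannot be applied to violent relaxation, which starts far from the core. Most recently, Nastac \emph{et al.}~\cite{Nastac} based a theory of violent relaxation on this ground state. They noted that they knew of no general proof of its uniqueness, and conjectured it.

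In this paper we prove the uniqueness, together with a sharp global inequality, Eq.~(\ref{main}). It turns the degenerate core into a prediction with a rigorous error bar, valid for arbitrary bounded initial conditions. We then use it to correct the core-halo distribution of Ref.~\cite{TLPR}.

Two ingredients are borrowed. The splitting of a distribution into water bags at fixed angular momentum comes from the linear stability theory~\cite{DBF}. Comparison with an equilibrium by monotone mass transport is due to McCann~\cite{McCann}, and Calvez, Carrillo and Hoffmann used it to prove uniqueness for radial aggregation-diffusion equilibria~\cite{CCH}. The new step is to transport each water bag separately, and then to recombine the results into one inequality for the total mass profile.

\section{The Model}

We start in two dimensions, with the units of Ref.~\cite{TLPR}. The distribution $f({\bf r},{\bf v})$ has unit mass and density $\rho$. Its potential is $\psi({\bf r})=\int\ln|{\bf r}-{\bf r}'|\rho({\bf r}')d^2r'$, and its energy is $\E=K+W$, with $K=\langle v^2\rangle/2$ and $W=\langle\psi\rangle/2$. All distributions are assumed to be bounded, with $\langle v^2+\ln(1+r)\rangle$ finite. The initial one is $f_0$, with energy $\E_0$ and supremum $\eta$.

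We use only standard properties of the Vlasov flow. It preserves phase-space volume and does not increase $\E$. If it is azimuthally symmetric (``symmetric'' below), each particle also keeps its angular momentum $L$.

A symmetric distribution depends on $r$, $L$ and the radial velocity $p$, and $d^2r\,d^2v=2\pi\,dr\,dp\,dL$. Let $M(r)$ be the mass inside radius $r$. Its inverse $r(m)$, $0<m<1$, is the Lagrangian radius. By Newton's theorem,
\begin{equation}
r\psi'(r)=M(r),\qquad W=\int_0^1 m\ln r(m)\,dm .
\label{W}
\end{equation}

To express the Casimir invariants we cut $f_0$ into layers $\{f_0>\lambda\}$. Let $\Omega(\lambda)$ be the volume of a layer. For symmetric $f_0$, let $A(L,\lambda)$ be the area of its section in the $(r,p)$ plane at fixed $L$. The flow preserves these numbers, while coarse graining replaces the indicator of a layer by a filling fraction $g_\lambda$. We therefore consider distributions
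\begin{equation}
f=\int_0^\eta g_\lambda\,d\lambda,\qquad 0\le g_\lambda\le1,
\end{equation}
in one of two classes:
\begin{align}
\C:&\quad \int g_\lambda\,d^2r\,d^2v=\Omega(\lambda),\\
\C_L:&\quad g_\lambda\ \text{symmetric},\quad \int g_\lambda\,dr\,dp=A(L,\lambda).
\end{align}
A solution $f(t)$ always lies in $\C$, even if its symmetry breaks spontaneously~\cite{PML}. A symmetric solution lies in the smaller class $\C_L$. Its coarse-grained final states, that is, its weak limits as $t\to\infty$, also lie in $\C_L$ and have $\E\le\E_0$, see Appendix~\ref{exist}.

\section{The Degenerate Core}

Let $\phi$ be the potential of any symmetric distribution, and let $\epsilon_\phi=v^2/2+\phi(r)$. Restacking the layers in this potential gives
\begin{equation}
f^\phi=\int_0^\eta\Theta(e-\epsilon_\phi)\,d\lambda ,
\label{restack}
\end{equation}
where $\Theta$ is the step function. The Fermi energy $e$ is fixed by the size of the layer. It is a function $e(\lambda)$ in $\C$ and $e(L,\lambda)$ in $\C_L$.

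A \emph{core} is a symmetric member of the class that is reproduced by restacking in its own potential. It is a stationary state $F(\epsilon)$ or $F(\epsilon,L)$, nonincreasing in $\epsilon=v^2/2+\psi$. Conversely, every symmetric state of this form is a core of the class that it generates.

Our results follow from a lower bound on the kinetic energy, derived in Appendix~\ref{kinetic}.

\begin{lemma}
Let $r_\phi(m)$ be the Lagrangian radii of $f^\phi$. Every symmetric member of the class satisfies
\begin{equation}
2K[f]\ \ge\ \int_0^1\frac{\ell_\phi^2(m)}{r^2(m)}\,dm,\qquad \ell_\phi^2=r_\phi^3\,\phi'(r_\phi),
\label{kin}
\end{equation}
with equality for $f=f^\phi$.
\end{lemma}

Thus, however the phase fluid is stirred, it resists compression at least as strongly as a set of cold rings with fixed angular momenta $\ell_\phi(m)$. Define
\begin{equation}
h(x)=x-1-\ln x ,
\end{equation}
which is positive except at $x=1$.

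\begin{theorem}
\label{T1}
Each of the classes $\C_L$ and $\C$ contains exactly one core $f_*$. Let $\E_*$ be its energy and $r_*(m)$ its Lagrangian radii. Every symmetric member of the class satisfies
\begin{equation}
\E[f]-\E_*\ \ge\ \frac12\int_0^1 m\,h\!\left(\frac{r_*^2(m)}{r^2(m)}\right)dm .
\label{main}
\end{equation}
For members of $\C$ without symmetry the same inequality holds, with $\pi r^2(m)$ defined as the least area of a set containing mass $m$. The core is the only minimizer of the energy in its class, up to translations in the case of $\C$.
\end{theorem}

A core exists by Appendix~\ref{exist}. To prove the rest, let $f_*$ be any core, and take its potential $\psi_*$ as $\phi$. Equation~(\ref{W}) gives $\ell_\phi^2=mr_*^2$, so the Lemma yields
\begin{equation}
K[f_*]=\frac12\int_0^1m\,dm,\qquad K[f]\ge\frac12\int_0^1 m\,\frac{r_*^2}{r^2}\,dm .
\end{equation}
Adding $W[f]-W[f_*]=\int_0^1m\ln(r/r_*)\,dm$ gives Eq.~(\ref{main}).

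For uniqueness we use the classical restacking identity~\cite{Aly,LMR1}, recalled in Appendix~\ref{exist}. With $\epsilon_*=v^2/2+\psi_*$, it reads
\begin{equation}
D[f]\equiv\int d\lambda\int|\epsilon_*-e|\,|g_\lambda-\Theta(e-\epsilon_*)|\,d^2r\,d^2v
=\E[f]-\E_*+\frac12\int_0^\infty(M-M_*)^2\frac{dr}{r}.
\label{D}
\end{equation}
If $\E[f]\le\E_*$, Eq.~(\ref{main}) forces $M=M_*$. Then $D=0$, and so $f=f_*$. Given two cores, we apply this with $f$ the one of lower energy, and find that they coincide. States without symmetry are treated at the end of Appendix~\ref{kinetic}. This completes the proof.

\subsection{Bounds on the relaxation}

Define the available energy $\Delta=\E_0-\E_*$, which depends only on the initial condition. At every time, and in every coarse-grained final state of a symmetric solution,
\begin{equation}
\int_0^1 2m\,h(r_*^2/r^2)\,dm\le4\Delta .
\label{alltime}
\end{equation}
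This bound is optimal. The dilated cores $f_*({\bf r}/a,a{\bf v})$ belong to the class and give equality in Eq.~(\ref{main}), and their excess energy $h(a^{-2})/4$ takes every nonnegative value.

Suppose that the core has a finite radius $r_c$, as it does whenever $f_0$ has bounded support. Let $Q$ be the mass outside a radius $R>r_c$ in a symmetric solution. Keeping only the shells $m>1-Q$ in Eq.~(\ref{alltime}) gives
\begin{equation}
Q(2-Q)\le\frac{4\Delta}{h(r_c^2/R^2)} .
\label{halo}
\end{equation}
For example, a cluster prepared as a core dilated by a factor $a$ close to $1$ has $\Delta\simeq(a-1)^2/2$. Its halo mass is therefore at most quadratic in the mismatch.

The field and the full distribution are also controlled. Suppose that $M_*(r)/r^2$ is nonincreasing. This is always true in $\C$, because the density of an isotropic state is nonincreasing. Appendix~\ref{field} and Eq.~(\ref{D}) then give, for symmetric solutions,
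\begin{equation}
\int_0^\infty(M-M_*)^2\frac{dr}{r}\le6\Delta,\qquad D[f]\le4\Delta .
\label{fieldbound}
\end{equation}

The core is easy to construct. Repeatedly restacking a distribution in its own potential is a familiar procedure~\cite{WZS,Nastac}. Appendix~\ref{exist} shows that it converges to $f_*$ in $L^1$ from every symmetric starting point in the class. Moreover, minimizing $\ell_\phi^2/2r^2+m\ln r$ shell by shell shows that every trial potential brackets the core energy,
\begin{equation}
\frac14+\frac12\int_0^1m\ln\frac{\ell_\phi^2(m)}{m}\,dm\ \le\ \E_*\ \le\ \E[f^\phi],
\end{equation}
with equality on both sides at $\phi=\psi_*$.

\section{Water-Bag Cases}

The initial condition of Ref.~\cite{TLPR}, with virial number $\mu$, is
\begin{equation}
f_0=\eta\,\Theta(1-r)\,\Theta(1/\mu-v),\qquad \eta=\frac{\mu^2}{\pi^2},\qquad \E_0=\frac1{4\mu^2}-\frac18 .
\end{equation}
All its layers are identical. Integrating over $r$ and $p$ gives
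\begin{equation}
A(L)=\frac2\mu\int_{\mu|L|}^1\arccos t\,dt\qquad(|L|<1/\mu),
\label{AL}
\end{equation}
and $A=0$ otherwise. The angular momentum has probability density $2\pi\eta A(L)$, with $\langle L^2\rangle=1/(8\mu^2)$.

The core of the class $\C$ is the Fermi distribution $f_F=\eta\Theta(\epsilon_F-\epsilon)$. Inside it $\nabla^2\psi=4\mu^2(\epsilon_F-\psi)$, so that
\begin{equation}
\psi(r)=\ln r_c-\frac{J_0(2\mu r)}{jJ_1(j)},\qquad r_c=\frac{j}{2\mu},\qquad\epsilon_F=\ln r_c,
\end{equation}
where $j=2.4048\ldots$ is the first zero of $J_0$. For this state $\langle\epsilon_F-\psi\rangle=2K=1/2$, and hence $\E_F=\frac12\ln r_c$. The available energy is
\begin{equation}
\Delta_F=\frac14h(\mu^{-2})+\frac18-\frac12\ln\frac j2=\frac14h(\mu^{-2})+0.0328\ldots
\label{DF}
\end{equation}
For a symmetric solution, the second bound in Eq.~(\ref{fieldbound}) becomes
\begin{equation}
\int|\epsilon_*-\epsilon_F|\,|f-f_F|\,d^2r\,d^2v\le4\Delta_F .
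\end{equation}
This is a rigorous form of the core-halo picture. The holes lying more than $w$ below the Fermi level, together with the particles lying more than $w$ above it, never have a mass greater than $4\Delta_F/w$. By Eq.~(\ref{halo}), the mass outside $3r_c$ stays below $6\%$, $8\%$ and $24\%$ for $\mu=1$, $1.2$ and $1.7$, the values simulated in Ref.~\cite{TLPR}.

The class $\C_L$ gives a smaller available energy, $0<\Delta\le\Delta_F$. It is positive because $f_0$ is not itself a core.

\section{Isotropic Distributions}

The Lynden-Bell and core-halo distributions used in Ref.~\cite{TLPR} depend on $\epsilon$ alone. A symmetric flow, however, conserves the whole distribution of $L$, and this severely restricts such states.

\begin{theorem}
\label{T2}
Let $F(\epsilon)$ be a symmetric self-consistent state with the angular momentum distribution of the water bag. Then:

(i) it vanishes outside a radius $r_R\le2/\mu$;

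(ii) $F$ is not a step function with finitely many steps;

(iii) if its energy is $\E_0$, then $h(\mu^{-2})\le\ln(3/2)$.
\end{theorem}

The proof is in Appendix~\ref{iso}. Part (i) excludes the Lynden-Bell distribution. It also excludes the halo radius $r_R=2(1+|\ln\mu|)/\mu$ of Ref.~\cite{TLPR} for every $\mu\ne1$. Part (ii) shows that no other choice of the halo radius or density can repair the two-step form. Part (iii) excludes \emph{all} energy-conserving isotropic final states when $\mu\le0.67$ or $\mu\ge1.7$.

The physical reason is simple. A halo particle at radius $r$ has tangential speed at most $1/(\mu r)$, so a distant halo must move on nearly radial orbits. This does not contradict the good fits to the marginal profiles at finite particle number. It does show that the isotropic distribution is not the limit of the symmetric Vlasov dynamics.

\section{Core-Halo Distribution}

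Theorem~\ref{T1} allows us to keep the two-step structure while respecting the invariants. As in Ref.~\cite{TLPR}, the extent of the halo is a dynamical input. We specify it by the area $A_R(L)$ enclosed by the outermost halo orbit in the $(r,p)$ plane. Assuming that the same fraction $q$ of the particles leaves the core at each $L$, we set, for $|L|<1/\mu$,
\begin{equation}
f_q=\eta\,\Theta(\epsilon_F(L)-\epsilon)+\chi(L)\,\Theta(\epsilon-\epsilon_F(L))\,\Theta(\epsilon_R(L)-\epsilon),
\qquad \chi=\frac{\eta\,qA}{A_R-(1-q)A},
\label{ch}
\end{equation}
and $f_q=0$ for larger $|L|$. The orbits $\epsilon_F(L)$ and $\epsilon_R(L)$ enclose the areas $(1-q)A(L)$ and $A_R(L)$ in the self-consistent potential. The choice of $\chi$ gives $\int f_q\,dr\,dp=\eta A(L)$. Hence $f_q\in\C_L$, with $g_\lambda=f_q/\eta$.

\begin{theorem}
\label{T3}
Let $\mu>0$, and let $A_R$ be bounded, with $A_R\ge kA$ for some $k>\exp(4\Delta_F)$. For each $q\in[0,1]$, Eq.~(\ref{ch}) has exactly one self-consistent solution. Exactly one value of $q$ gives it the energy $\E_0$, and this value lies in $(0,1)$.
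\end{theorem}

The proof is in Appendix~\ref{corehalo}. The state $f_q$ is the core of the class that it generates. By Eq.~(\ref{main}), it is therefore nonlinearly stable against symmetric rearrangements of its layers at fixed $L$.

The constant halo density at each $L$ and the uniform $q$ remain modelling assumptions. Some assumption is unavoidable, since different choices of $A_R$ give different stable states compatible with the same conservation laws.

\section{One and Three Dimensions}

In $d=1,2,3$ dimensions the pair potential is $\Phi(r)=r,\ \ln r,\ -1/r$, respectively. For reflection or rotation invariant states, $\psi'=M/r^{d-1}$ and $W=\int_0^1m\,\Phi(r(m))\,dm$. We require $\langle v^2\rangle$ to be finite, and also $\langle r\rangle$ if $d=1$. In 3d the class $\C_L$ is defined with the modulus of the angular momentum, using $d^3r\,d^3v=8\pi^2L\,dr\,dp\,dL$.

The Lemma holds in all these cases. For a core it gives $\ell_\phi^2=mr_*^{4-d}$, so that
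\begin{equation}
\E[f]-\E_*\ge\int_0^1\big[U_m(r(m))-U_m(r_*(m))\big]dm,\qquad
U_m(r)=\frac{m\,r_*^{4-d}(m)}{2r^2}+m\,\Phi(r).
\label{general}
\end{equation}
Since $U_m'(r)=mr^{1-d}[1-(r_*/r)^{4-d}]$, each $U_m$ has its only minimum at $r_*(m)$. The argument following Theorem~\ref{T1} therefore applies, with $dr/r^{d-1}$ in Eq.~(\ref{D}).

\begin{theorem}
Theorem~\ref{T1} holds for $\C$ in $d=1,3$ and for $\C_L$ in $d=3$, with Eq.~(\ref{general}) in place of Eq.~(\ref{main}) and volumes in place of areas. In three dimensions,
\begin{equation}
\E[f]-\E_*\ge\frac12\int_0^1\frac{m}{r_*(m)}\left(\frac{r_*(m)}{r(m)}-1\right)^2dm .
\label{3d}
\end{equation}
\end{theorem}

The minimum-energy rearrangement of any bounded distribution of finite energy is thus unique up to translation. This proves the conjecture of Ref.~\cite{Nastac} for such distributions. The local minimizers of Refs.~\cite{LMR1,LMR2} are seen to be global.

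If the mean density $M_*/r^3$ is nonincreasing, Appendix~\ref{field} gives, for spherical $f$,
\begin{equation}
\E[f]-\E_*\ge\frac1{14}\int_0^\infty(M-M_*)^2\frac{dr}{r^2}.
\end{equation}
This is the estimate of Theorem 1.3 of Ref.~\cite{LMR1}, now with a universal constant and with no restriction on the size of $f-f_*$.

Evaporation is the obstacle that led Ref.~\cite{TLPR} to avoid three dimensions, and Eq.~(\ref{3d}) bounds it as well. For a spherical solution whose core has radius $r_c$, the mass $Q$ outside $R>r_c$ obeys $Q(2-Q)(1-r_c/R)^2\le4r_c\Delta$ at all times. The mass that escapes to infinity therefore satisfies $Q(2-Q)\le4r_c\Delta$.

\section{Conclusions}

We have shown that the Casimir invariants of a self-gravitating cluster determine a unique degenerate core. A single number, the available energy, limits how far the cluster can ever move from this core. The bound holds for arbitrary bounded initial conditions in up to three dimensions, and it is attained. For symmetric 2d water bags, conservation of angular momentum rules out the isotropic core-halo distribution as an exact final state. Equation~(\ref{ch}) is a consistent replacement with a unique solution.

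Several questions remain. We have not proved that the oscillations of a cluster die out, and our bounds hold whether or not they do. For water bags $\Delta$ does not tend to zero, so the bounds are coarser than a numerical fit. Finally, Eq.~(\ref{ch}) has not been compared with simulations, and the halo boundary must still be obtained from the dynamics.

\appendix

\section{The Kinetic Energy}
\label{kinetic}

We work in dimension $d\le3$. The trial potential $\phi$ is $C^1$ for $r>0$ and is bounded below, see Appendix~\ref{exist}. The function $r^3\phi'$ equals $r^{4-d}$ times an enclosed mass, so it is nonnegative and nondecreasing.

\subsection{One layer}

Fix a layer $g$ of positive size and finite kinetic energy $K_g$. There are two cases.

(a) In $\C_L$ we fix $(L,\lambda)$ with $L\neq0$, and set $n=1$, $c=2$, $V(s)=\phi(s)+L^2/2s^2$.

(b) In $\C$ we fix $\lambda$, and set $n=d$, $c=d\omega_d^2$, $V=\phi$, where $\omega_d$ is the volume of the unit ball. For symmetric $f$ we may take $g$ symmetric, by averaging over the symmetry group.

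Let $P(s)=\sqrt{2(e-V(s))_+}$. It is positive on a single bounded interval, because $s^3V'$ is nondecreasing. In case (a) this interval stays away from the origin. In case (b) it starts at the origin, and $P$ is nonincreasing. The radial mass distributions of the restacked layer and of $g$ are
\begin{equation}
d\sigma_0=c\,P^ns^{n-1}ds,\qquad d\sigma=c\,S^nR^{n-1}dR,
\end{equation}
where the second equation defines $S(R)$. They have the same total mass.

Since $g\le1$, the $n$ free velocity components carry the least energy when they fill a ball of radius $S$. Hence
\begin{equation}
2K_g\ge\frac n{n+2}\int S^2d\sigma+\int\frac{L^2}{R^2}\,d\sigma ,
\label{ball}
\end{equation}
where the last term is absent in case (b).

Let $(R_-,R_+)$ be the interval on which $\sigma(0,R)$ lies strictly between zero and the total mass. On it, define $s(R)$ by $\sigma_0(0,s)=\sigma(0,R)$. This function is locally absolutely continuous and carries $\sigma$ to $\sigma_0$, with $P^ns^{n-1}s'=S^nR^{n-1}$. Set
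\begin{equation}
Z=\frac{sP(s)}{R},\qquad H(R)=\frac{c\,[sP(s)]^{n+2}}{R^2}.
\end{equation}
Using $PP'=-V'$, we find
\begin{equation}
\frac{dH}{dR}=cR^{n-1}\left[(n+2)Z^2S^n-2Z^{n+2}-(n+2)S^n\frac{s^3V'(s)}{R^2}\right].
\end{equation}
Young's inequality gives $(n+2)Z^2S^n\le2Z^{n+2}+nS^{n+2}$, and so
\begin{equation}
dH\le\left[nS^2-(n+2)\frac{s^3V'(s)}{R^2}\right]d\sigma .
\label{dH}
\end{equation}

We claim that $H\to0$ as $R\to R_-$. In both cases $sP(s)\to0$, which suffices if $R_->0$. Suppose that $R_-=0$.

In case (a), $d(sP)^3/d\sigma_0=\frac32(s^2P^2-s^3V')$ is bounded. Therefore
\begin{equation}
H\le\frac{C\,\sigma(0,R)}{R^2}\le C\int_0^R\frac{d\sigma(R')}{R'^2}\to0,
\end{equation}
because the centrifugal energy is finite. Here and below $C$ denotes a constant.

In case (b), the monotonicity of $P$ gives $(sP)^n\le C\sigma_0(0,s)=C\sigma(0,R)$. H\"older's inequality gives $\sigma(0,R)^{(n+2)/n}\le CR^2\int_0^RS^2d\sigma$. Hence $H\le C\int_0^RS^2d\sigma\to0$.

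Since $H\ge0$, integrating Eq.~(\ref{dH}) yields $\frac n{n+2}\int S^2d\sigma\ge\int s^3V'(s)R^{-2}d\sigma$. In case (a) we have $s^3V'=s^3\phi'-L^2$, and the $L^2$ term cancels the last term of Eq.~(\ref{ball}). In both cases,
\begin{equation}
2K_g\ge\int\frac{s^3\phi'(s)}{R^2}\,d\sigma .
\label{layer}
\end{equation}
For the restacked layer $s=R$ and $Z=S=P$, and $H$ vanishes at both ends. Equality then holds throughout.

\subsection{Sum over the layers}

Summing over the layers turns $(s,R)$ into a pair of random variables. Their marginals are the radial mass distributions of $f^\phi$ and of $f$. Put $X=s^3\phi'(s)$ and $Y=R^{-2}$. Equation~(\ref{layer}) gives $2K\ge\langle XY\rangle$, and
\begin{equation}
\langle XY\rangle=\int_0^\infty\!\!\int_0^\infty\Pr(X>x,Y>y)\,dx\,dy\ge\int_0^\infty\!\!\int_0^\infty\big[\Pr(X>x)+\Pr(Y>y)-1\big]_+dx\,dy .
\end{equation}
The right side depends only on the marginals. It is attained by the pairing $s=r_\phi(m)$, $R=r(m)$ with $m$ uniform, since $X$ then increases with $m$ while $Y$ decreases. It therefore equals the right side of Eq.~(\ref{kin}). For $f=f^\phi$ the pairing $s=R$ is already of this form, and equality holds. This proves the Lemma.

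\subsection{States without symmetry}

Let $f\in\C$, and let $\#$ denote the symmetric decreasing rearrangement in space. The radii $r(m)$ defined in Theorem~\ref{T1} are the Lagrangian radii of $\rho^\#$.

Write $\rho_\lambda=\int g_\lambda d^dv$. Replace each layer by the one that fills a centered velocity ball at each point and has spatial density $\rho_\lambda^\#$. This preserves the volumes. It does not increase $K$, because the kinetic energy of filled balls is proportional to $\int\rho_\lambda^{1+2/d}$. Any set with the volume of the ball $B_R$ carries a mass of $\rho$ no greater than $\int d\lambda\int_{B_R}\rho_\lambda^\#$. The Lagrangian radii of the new state are thus at most $r(m)$, and Eq.~(\ref{kin}) follows for $f$.

Next, write
\begin{equation}
\Phi(|{\bf r}|)=\Phi(1)+\int_0^\infty[\Theta(1-t)^c-\Theta(t-|{\bf r}|)]\,\Phi'(t)\,dt,\qquad \Theta(1-t)^c\equiv1-\Theta(1-t).
\end{equation}
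Riesz's inequality states that $\iint\rho({\bf r})G({\bf r}-{\bf r}')\rho({\bf r}')$ does not decrease under $\rho\to\rho^\#$ if $G\ge0$ is radial and nonincreasing. If $G$ is strictly decreasing, equality holds only for translates of $\rho^\#$ (Theorems 3.7 and 3.9 of Ref.~\cite{LL}). Applying it to each kernel $\Theta(t-|{\bf r}|)$ gives $W[\rho]\ge W[\rho^\#]$. This proves Eqs.~(\ref{main}) and (\ref{general}) for $f$.

If $\E[f]=\E_*$, then $\rho^\#=\rho_*$, and Riesz's inequality is an equality for almost every $t$. It is then an equality for $G=\exp(-|{\bf r}|)$, so $\rho$ is a translate of $\rho_*$. After this translation $\psi=\psi_*$, and Eq.~(\ref{D}) gives $f=f_*$.

\section{Existence of the Core}
\label{exist}

\subsection{Two identities}

For symmetric densities the pair potential averages to $\Phi(\max(r,r'))$. Expanding the quadratic functional $W$ about a state $\tilde f$, with particle energy $\tilde\epsilon$, gives
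\begin{equation}
\E[f]-\E[\tilde f]=\int\tilde\epsilon\,(f-\tilde f)\,d^dr\,d^dv-\frac12\int_0^\infty(M-\tilde M)^2\frac{dr}{r^{d-1}} .
\label{id1}
\end{equation}
Each layer of $f$ has the same size as the corresponding layer of $f^\phi$, so we may subtract $e$ from $\epsilon_\phi$ layer by layer:
\begin{equation}
\int\epsilon_\phi(f-f^\phi)\,d^dr\,d^dv=\int d\lambda\int|\epsilon_\phi-e|\,|g_\lambda-\Theta(e-\epsilon_\phi)|\,d^dr\,d^dv\ge0 .
\label{id2}
\end{equation}
Energy surfaces have zero measure, so equality holds only for $f=f^\phi$. The inequality also shows that $f^\phi$ has finite energy. Together the two identities give Eq.~(\ref{D}).

They also show that restacking $f$ in its own potential strictly lowers the energy unless $f=f^\psi$. A minimizer among the symmetric states is therefore a core, and it remains to find one.

\subsection{Compactness}

Let $d=2$. The bound $f\le\eta$ gives $K\ge\int\rho^2d^2r/(4\pi\eta)$. By the Cauchy--Schwarz inequality,
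\begin{equation}
M(r)\le2\pi\sqrt{\eta K}\;r .
\label{Mr}
\end{equation}
Thus $\psi$ is bounded below, and $W\ge-\frac14\ln K-C$. An upper bound on $\E$ therefore bounds $K$, and then $\int m\ln_+r(m)\,dm$. Since $r(m)$ increases, it also bounds $\langle\ln_+r\rangle$.

Consider a sequence of symmetric states with bounded energy, whose layer sizes converge in $L^1$. A subsequence of the filling fractions converges weakly-$*$ in $L^\infty$. No mass escapes to large $r$ or $v$, so the convergence holds against every bounded test function. Testing with functions of $(L,\lambda)$, or of $\lambda$ alone, shows that the limit has the limiting layer sizes.

The profiles $M$ converge pointwise, and the radii $r(m)$ converge almost everywhere. By Eq.~(\ref{Mr}) and Fatou's lemma, the energy of the limit is at most the lower limit of the energies. This gives a minimizer, and it also proves the statement made earlier about coarse-grained final states. The case $d=1$ is the same, since there $K$ and $W=\int m\,r(m)\,dm$ are both positive.

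For $d=3$ mass can escape, so we first allow each layer to be smaller than prescribed. Now $K\ge C\int\rho^{5/3}$, whence $M\le\min(1,CK^{3/5}r^{6/5})$ and
\begin{equation}
-W=\frac12\int_0^\infty M^2\frac{dr}{r^2}\le CK^{1/2}.
\end{equation}
Along a minimizing sequence $K$ is bounded, and $W$ passes to the weak limit by dominated convergence. The enlarged class therefore has a minimizer. It is nonzero, because a sufficient dilation makes the energy negative.

Its potential lies below $-C/r$ at large $r$. The region $\epsilon<0$ then has infinite area at each $L$, so the restacking (\ref{restack}) exists, with $e<0$. A missing part of a layer adds $|e|$ times its size to the right side of Eq.~(\ref{id2}). Hence again $f=f^\psi$, and the minimizer is a core with the full layer sizes.

\subsection{Iteration}

In $d=2$, let $f_{i+1}=f^{\psi_i}$. By Eqs.~(\ref{id1}) and (\ref{id2}), the energy drops at each step by at least $\frac12\int(M_{i+1}-M_i)^2dr/r$. This integral must therefore tend to zero.

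Any subsequence has a further subsequence along which $M_i$ converges to the profile $M$ of a member of the class, with potential $\psi$. By Eq.~(\ref{Mr}), $\psi_i-\psi_i(0)\to\psi-\psi(0)$ locally uniformly. The Fermi energies, measured from the central potential, then converge. Thus $f_{i+1}\to f^\psi$ almost everywhere, and also in $L^1$, since all the masses equal one. Because $M_{i+1}-M_i\to0$, the state $f^\psi$ has the profile $M$ and is a core. By uniqueness it is $f_*$, so the whole sequence converges.

\section{The Gravitational Field}
\label{field}

Write $U_m(r(m))-U_m(r_*(m))$ as the integral of $U_m'$, and exchange the order of integration. The right side of Eq.~(\ref{general}) becomes
\begin{equation}
\int_0^\infty\frac{dr}{r^{d-1}}\int_{M_*(r)}^{M(r)}m\left[\left(\frac{r_*(m)}{r}\right)^{4-d}-1\right]dm .
\end{equation}
Suppose that $M_*/r^\kappa$ is nonincreasing, and put $\gamma=(4-d)/\kappa$ and $x=m/M_*(r)$. Then $(r_*(m)/r)^{4-d}$ is at least $x^\gamma$ for $x>1$, and at most $x^\gamma$ for $x<1$. The inner integral is therefore at least $M_*^2\int_1^{\xi}x(x^\gamma-1)\,dx$, where $\xi=M/M_*$.

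The function $x(x^\gamma-1)$ is convex and vanishes at $x=1$. Its integral divided by $(\xi-1)^2$ consequently increases with $\xi$, and is smallest at $\xi=0$. Evaluating it there gives
\begin{equation}
\E[f]-\E_*\ge\frac{\gamma}{2(2+\gamma)}\int_0^\infty(M-M_*)^2\frac{dr}{r^{d-1}} .
\end{equation}
For $\kappa=d$ the constant is $1/6$ in 2d and $1/14$ in 3d.

\section{Angular Momentum of Isotropic States}
\label{iso}

The density $\rho=2\pi\int_\psi^\infty F\,d\epsilon$ is nonincreasing in $r$. Since $L$ is bounded, $F$ must have a finite cutoff $\epsilon_R=\psi(r_R)$. The largest angular momentum $L_m$ satisfies
\begin{equation}
L_m^2=\max_r\Lambda(r),\qquad\Lambda(r)=2r^2[\epsilon_R-\psi(r)],
\end{equation}
and it must equal $1/\mu$.

(i) A nonincreasing density has $M(r)\ge r^2/r_R^2$ for $r\le r_R$. Hence $\Lambda\ge r^2(1-r^2/r_R^2)$, and $L_m\ge r_R/2$.

(ii) The density is bounded, so near its maximum $r_0$ we have $\Lambda\ge L_m^2-C(r-r_0)^2$. The area $2\int(\Lambda-L^2)_+^{1/2}dr/r$ of the region $\epsilon<\epsilon_R$ is then at least a positive constant times $L_m-|L|$. For $|L|$ close to $L_m$, this region lies entirely in the last step of $F$. The distribution of $L$ thus vanishes no faster than linearly at $L_m$. Equation~(\ref{AL}) vanishes as $(L_m-|L|)^{3/2}$, a contradiction.

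(iii) The pressure $\Pi=\int p^2F\,d^2v$ satisfies $\Pi'=-\rho M/r$. Integrating by parts,
\begin{equation}
K=\int\Pi\,d^2r=\frac14,\qquad\langle L^2\rangle=\int r^2\Pi\,d^2r=\frac14\int_0^1m\,r^2(m)\,dm .
\end{equation}
Let $y(m)=r^2(m)/m$, which is nondecreasing. Let a bar denote the average with weight $2m\,dm$. Chebyshev's inequality gives $8\langle L^2\rangle=\overline{my}\ge\frac23\overline y$. By Jensen's inequality,
\begin{equation}
4W=\overline{\ln m}+\overline{\ln y}\le-\frac12+\ln\big(12\langle L^2\rangle\big).
\end{equation}
Substituting $W=\E_0-1/4$ and $\langle L^2\rangle=1/(8\mu^2)$ gives $h(\mu^{-2})\le\ln(3/2)$. The numerical values are $\ln(3/2)=0.4054\ldots$, $h(1.7^{-2})=0.4072\ldots$ and $h(0.67^{-2})=0.426\ldots$

\section{Solution of the Core-Halo Problem}
\label{corehalo}

The layers of $f_q$ have area $A_R$ for $\lambda<\chi(L)$, and area $(1-q)A$ for $\chi(L)<\lambda<\eta$. These areas define a class $\C_L(q)$. Its cores are exactly the self-consistent solutions of Eq.~(\ref{ch}), so by Theorem~\ref{T1} there is exactly one. Call its energy $\E(q)$.

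The function $\E(q)$ is strictly increasing. Let $q'>q$, so that $\chi'>\chi$, and let $I$ be the indicator of the set $f_{q'}>0$. Take $g_\lambda=I$ for $\lambda<\chi$, and $g_\lambda=(f_{q'}-\chi I)/(\eta-\chi)$ for $\lambda>\chi$. These fractions lie in $[0,1]$, add up to $f_{q'}$, and have areas $A_R$ and $(1-q)A$. Thus $f_{q'}\in\C_L(q)$. It differs from $f_q$, so its energy is larger.

The function $\E(q)$ is also continuous. It is lower semicontinuous by the compactness argument of Appendix~\ref{exist}. For upper semicontinuity, restack the layers of $\C_L(q')$ in the fixed potential of $f_q$. The resulting states are uniformly bounded, share a bounded support, and tend to $f_q$ almost everywhere as $q'\to q$. Their energies, which bound $\E(q')$ from above, therefore tend to $\E(q)$.

At $q=0$ we have $\E(0)=\E_0-\Delta<\E_0$. At $q=1$ we have $f_1\le\eta/k$. The state $f_1$ then belongs to the class $\C$ of a water bag with virial number $\mu/\sqrt k$, and so
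\begin{equation}
\E(1)\ge\frac12\ln\frac{j\sqrt k}{2\mu}=\E_F+\frac14\ln k>\E_F+\Delta_F=\E_0 .
\end{equation}
Hence $\E(q)=\E_0$ has exactly one root, and it lies in $(0,1)$.

\end{document}
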